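\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newcommand{\D}{\mathrm{d}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\TR}{T_\text{reh}}
\newcommand{\TS}{T_\text{sph}}
\newcommand{\GeV}{\,\text{GeV}}

\begin{document}

\title{Dirac leptogenesis via scatterings at electroweak reheating temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dirac leptogenesis can proceed through scatterings of light particles alone, with mediators that are too heavy to be produced. The known realization relies on loop-suppressed $CP$ asymmetries and has been established for reheating temperatures above $3\times10^{13}\GeV$. We show that $200\GeV$ is enough. With more than one right-handed neutrino, forward scattering via the same mediators induces flavor oscillations, even for vanishing neutrino masses. The oscillation frequency and the collision rate are of the same order in the ratio of temperature to mediator mass, so the washed-in asymmetry is not suppressed by this ratio. For a leptoquark model, we solve the momentum-dependent kinetic equations with spectator processes in closed form, up to a remainder that we bound explicitly. The observed baryon asymmetry is obtained with $20\,$TeV leptoquarks, two types of Yukawa couplings instead of three, and no cancellation in the neutrino masses. Since sphalerons freeze out at $132\GeV$, the reheating temperature cannot be lowered much further.
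\end{abstract}

\maketitle

\section{Introduction}

Neutrinos are massive, but we do not know whether they are their own antiparticles. If they are, lepton-number violation can explain the baryon asymmetry through leptogenesis~\cite{FY}. If they are Dirac particles, leptogenesis remains possible with exactly conserved $B-L$~\cite{Dick}. The right-handed neutrinos $\nu_R$ then store an asymmetry, and sphalerons~\cite{KRS} act on the compensating one in the Standard Model (SM) plasma. The $\nu_R$ asymmetry is usually attributed to decays of heavy particles~\cite{Dick,HHT}.

Bla\v{z}ek, Heeck, Heisig, Mat\'ak, and Zaujec~\cite{BHHMZ} found that these particles need not be present at all. For a reheating temperature $\TR$ far below their mass $M$, $CP$-violating $2\to2$ scatterings source asymmetries in SM charges, which are then washed in~\cite{Domcke} to the $\nu_R$. Their one-generation analysis covers $\TR>3\times10^{13}\GeV$, needs three types of Yukawa couplings, and yields no asymmetry below about $10^4\GeV$. Their benchmark also has a radiative neutrino mass of $2\times10^4\,$eV that must be canceled. Lower temperatures and flavor effects were left open. Lowering $\TR$ is costly, because the $CP$-even phase comes from a loop of relative size $T^2/M^2$ times squared couplings. By Eq.~(13) of Ref.~\cite{BHHMZ}, the largest asymmetry at fixed ratios of scattering rates to the Hubble rate falls as $(\TR/M_\text{Pl})^{1/2}$. Other ultraviolet freeze-in scenarios based on loop asymmetries also operate at high scales~\cite{Goudelis,Asadi}.

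Here we point out that the same Lagrangian provides a $CP$-even phase without this suppression. In a $CP$-symmetric plasma, the $\nu_R$ acquire a potential of order $pT^4/M^4$, the analog of the N\"otzold--Raffelt term for active neutrinos~\cite{NR}. Their collision rate scales in exactly the same way. With several mediators, the two are noncommuting matrices in $\nu_R$ flavor space. The resulting baryon asymmetry depends on $\TR$ and $M$ only through the time-integrated rates, and it can take the observed value~\cite{Planck}, $Y_{\Delta B}\simeq8.7\times10^{-11}$, for $\TR$ as low as the electroweak scale.

The sequence of production, oscillation, and flavor-dependent wash-out is that of Akhmedov, Rubakov, and Smirnov~\cite{ARS} and of Asaka and Shaposhnikov~\cite{AS}. Closest to our work is the study by Dong \emph{et al.}~\cite{Dong}, who extended Ref.~\cite{ST} to four-fermion operators and obtained the asymmetry for $130\GeV\lesssim\TR\lesssim10\,$TeV. There, the oscillations are driven by keV--MeV Majorana masses of dark-matter states, while the thermal masses are aligned with the interactions and tend to suppress them. This option is closed for Dirac neutrinos, whose mass splittings generate a phase of only $10^{-10}$ before sphaleron freeze-out. Thermal masses from renormalizable couplings have been used as a source of $CP$-even phases for Majorana singlets~\cite{Flood,Astros} and for lepton doublets~\cite{HKY,Li,LP}. What is new here, to our knowledge, is that the mediators of the $\nu_R$ scatterings supply the phase themselves while remaining far off shell, together with an analytic solution with a controlled error.

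Section~\ref{sec:model} defines the model, and Sec.~\ref{sec:rates} gives the rates and potentials. In Sec.~\ref{sec:kinetic}, we set up the kinetic equations and find their source term exactly. The baryon asymmetry is derived and evaluated in Sec.~\ref{sec:baryon}, followed by our conclusions in Sec.~\ref{sec:conclusion}.

\section{Flavored model}
\label{sec:model}

We use the scalar leptoquarks $X_i\sim(\bm3,\bm1,-1/3)$ of Refs.~\cite{HHT,BHHMZ}, with masses $M_i$, but drop their coupling to the doublets $Q$ and $L$. We take one leptoquark per lepton generation,
\begin{equation}\label{eq:L}
\mathcal L=\sum_{i=1}^3\bar X_i\left(\bar d^c_R\,G_i\,\nu_R+K_i\,\bar u_R^c\,e_{Ri}\right)+\text{H.c.}\,,
\end{equation}
where $e_{Ri}=(\tau_R,\mu_R,e_R)$ and $u_R$, $d_R$ are first-generation quarks. Each $K_i$ is a number, and each $G_i$ is a row vector in $\nu_R$ flavor space. We let two $\nu_R$ couple and return to the case of three in Sec.~\ref{sec:baryon}. Baryon number and total lepton number are conserved by Eq.~\eqref{eq:L}.

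We work in the regime $|G_i|\ll\max_j|K_j|\lesssim1$. For $G_i\to0$, the three lepton numbers are separately conserved, with $X_i$ carrying $L_i$. The diagonal form of the $K$ couplings and of the $X$ masses is therefore technically natural. It ensures that the comparatively fast $\mathcal O(K^4)$ scatterings change no charge. Processes of order $G^4$ are slower than those of order $G^2K^2$ and will be neglected.

It is convenient to write
\begin{equation}
G_i^\dagger G_i=\tfrac12|G_i|^2\,(1+\bm n_i\cdot\bm\sigma)\,,
\end{equation}
with Pauli matrices $\bm\sigma$ and unit vectors $\bm n_i$. The $CP$ violation in Eq.~\eqref{eq:L} is then measured by
\begin{equation}\label{eq:D}
\mathcal D=\bm n_1\cdot(\bm n_2\times\bm n_3)
=\frac{4\,\mathrm{Im}\big[(G_1G_2^\dagger)(G_2G_3^\dagger)(G_3G_1^\dagger)\big]}{|G_1|^2|G_2|^2|G_3|^2}\,.
\end{equation}

Neutrino masses come from ordinary Higgs Yukawa couplings, which are too small to matter in the early universe. As Eq.~\eqref{eq:L} contains only right-handed fermions, it corrects these masses first at two loops, with three SM Yukawa couplings~\cite{Dong}. Up to logarithms,
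\begin{equation}\label{eq:mnu}
\delta m_\nu\sim\frac{3\,|GK|\,y_\tau y_u m_d}{(16\pi^2)^2}\lesssim10^{-4}\,|GK|\ \text{eV}\,,
\end{equation}
so no tuning is needed.

Our cosmological assumptions are those of Ref.~\cite{BHHMZ}. The SM plasma is thermal immediately after reheating, with $g_*=106.75$, no asymmetries, and no $\nu_R$. The Hubble rate is $T^2/M_0$, where $M_0=M_\text{Pl}\sqrt{90/(\pi^2g_*)}\simeq7.1\times10^{17}\GeV$. Sphalerons freeze out at $\TS\simeq132\GeV$~\cite{DOnofrio}, leaving~\cite{HT}
\begin{equation}\label{eq:sph}
Y_{\Delta B}=\frac{28}{79}\,Y_{\Delta(B-L_\text{SM})}\Big|_{\TS}\,.
\end{equation}

\section{Scattering rates and thermal potentials}
\label{sec:rates}

A right-handed neutrino of momentum $p$ is absorbed through $X_i$ exchange in the reactions
\begin{equation}\label{eq:reactions}
\nu_Rd_R\to u_Re_{Ri}\,,\qquad \nu_R\bar u_R\to\bar d_Re_{Ri}\,,\qquad \nu_R\bar e_{Ri}\to\bar d_Ru_R\,.
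\end{equation}
For $T\ll M_i$, the color-summed squared amplitude of the first one is $3|K_i|^2G_i^\dagger G_i\,s^2/M_i^4$. The other two have $t^2$ in place of $s^2$, and each gives one third as much after angular averaging. As in Ref.~\cite{BHHMZ}, we use Maxwell--Boltzmann statistics in the collision terms. The angular average of $s^2$ for a target of momentum $k$ is $16p^2k^2/3$, so the total absorption rate in channel $i$ is the matrix
\begin{equation}\label{eq:Gamma}
\Gamma_i=\frac53\,\frac1{2p}\int\!\frac{\D^3k}{(2\pi)^32k}\,\E^{-k/T}\,\frac{3|K_i|^2G_i^\dagger G_i}{8\pi M_i^4}\,\frac{16p^2k^2}{3}
=\frac{5}{2\pi^3}\,\frac{pT^4}{M_i^4}\,|K_i|^2G_i^\dagger G_i\,.
\end{equation}

The same leptoquarks mediate forward scattering on $d_R$ and $\bar d_R$, with amplitudes per color
\begin{equation}
\mathcal M_{d}=\sum_i\frac{s\,G_i^\dagger G_i}{M_i^2-s}\,,\qquad
\mathcal M_{\bar d}=-\sum_i\frac{s\,G_i^\dagger G_i}{M_i^2+s}\,.
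\end{equation}
The terms of order $1/M_i^2$ cancel in a symmetric plasma, whereas those of order $1/M_i^4$ add up. With the Fermi--Dirac distribution $f$, for which $\int\D^3k\,kf/(2\pi)^3=7\pi^2T^4/240$, the potential is
\begin{equation}\label{eq:V}
V=-\frac3{2p}\int\!\frac{\D^3k}{(2\pi)^32k}\,f\,(\mathcal M_d+\mathcal M_{\bar d})
=-\frac{7\pi^2}{30}\,pT^4\sum_i\frac{G_i^\dagger G_i}{M_i^4}\,.
\end{equation}
For the single $\nu_R$ of Ref.~\cite{BHHMZ}, $V$ only produces an overall phase. With two flavors, it fails to commute with $\sum_i\Gamma_i$, in which the mediators are weighted by $|K_i|^2$.

Both matrices are proportional to $yT^5$, where $y=p/T$ is constant during the expansion. We therefore measure time by
\begin{equation}
u=\frac{\TR^3-T^3}{\TR^3-\TS^3}\in[0,1]
\end{equation}
and obtain $\Gamma_i\,\D t=yW_i\,\D u$ and $V\D t=y\,\Omega\,\D u$, with constant matrices
\begin{equation}
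W_i=\frac{w_i}2(1+\bm n_i\cdot\bm\sigma)\,,\qquad
\Omega=-\sum_i\frac{\kappa_i}2(1+\bm n_i\cdot\bm\sigma)\,.
\end{equation}
The dimensionless strengths are
\begin{equation}\label{eq:kappa}
\kappa_i=\frac{7\pi^2}{90}\,\frac{M_0(\TR^3-\TS^3)}{M_i^4}\,|G_i|^2\,,\qquad
w_i=\frac{75}{7\pi^5}|K_i|^2\kappa_i\simeq0.0350\,|K_i|^2\kappa_i\,.
\end{equation}
Their ratio contains no power of $T/M_i$. For $|K_i|\sim1$, the $\nu_R$ can thus accumulate a phase of order one while staying far from equilibrium, whatever the reheating temperature. Below we use the abbreviations
\begin{equation}
W=\sum_iW_i\,,\qquad w=\sum_iw_i\,,\qquad \bm w=\sum_iw_i\bm n_i\,,\qquad \bm\omega=-\sum_i\kappa_i\bm n_i\,.
\end{equation}

\section{Kinetic equations}
\label{sec:kinetic}

We write the density matrices of $\nu_R$ and $\bar\nu_R$ as $\E^{-y}r(y,u)$ and $\E^{-y}\bar r(y,u)$, without assuming kinetic equilibrium. Their evolution follows from the standard equations for mixed relativistic neutrinos~\cite{SR}, consisting of a commutator with the potential, a gain term, and an anticommutator with the loss rate:
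\begin{align}
\partial_ur&=y\Big(-\ii[\Omega,r]+\sum_i(1+a_i)W_i-\tfrac12\sum_i(1+b_i)\{W_i,r\}\Big)\,,\label{eq:r}\\
\partial_u\bar r&=y\Big(+\ii[\Omega,\bar r]+\sum_i(1-a_i)W_i-\tfrac12\sum_i(1-b_i)\{W_i,\bar r\}\Big)\,.\label{eq:rbar}
\end{align}
Here $a_i$ and $b_i$ contain the SM chemical potentials $\xi=\mu/T$, in which we work to first order throughout. The reactions in Eq.~\eqref{eq:reactions} have weights $3/5$, $1/5$, and $1/5$. Absorption is proportional to the fugacity of the target, and production to the fugacities of the other two particles. Hence
\begin{equation}\label{eq:ab0}
a_i=\tfrac15(4\xi_{e_i}+4\xi_u-2\xi_d)\,,\qquad b_i=\tfrac15(3\xi_d-\xi_u-\xi_{e_i})\,.
\end{equation}
The difference $a_i-b_i=\xi_{e_i}+\xi_u-\xi_d$ is the one required by detailed balance.

All SM interactions conserve the three charges $B/3-L_i$, whose densities we denote by $q_iT^3/(2\pi^2)$. Producing a $\nu_R$ in channel $i$ raises $B/3-L_i$ by one unit, so that
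\begin{equation}\label{eq:q}
\frac{\D q_i}{\D u}=\int_0^\infty\!\D y\,y^3\E^{-y}\,\Tr W_i\big[2a_i-(r-\bar r)-b_i(r+\bar r)\big]\,.
\end{equation}
The sum $q=\sum_iq_i$ equals $\int\D y\,y^2\E^{-y}\Tr(r-\bar r)$, which expresses $B-L$ conservation.

To close the system, consider first $\TR\lesssim10^4\GeV$, where all SM Yukawa interactions and sphalerons are fast. They impose $\xi_{u,d}=\xi_Q\pm\xi_H$, $\xi_{e_i}=\xi_{L_i}-\xi_H$, and $9\xi_Q+\sum_i\xi_{L_i}=0$. The asymmetry per degree of freedom is $\xi T^3/6$ for fermions and twice that for bosons. Vanishing hypercharge then gives $\xi_H=-12\xi_Q/7$, and the charges are $3q_i/\pi^2=4\xi_Q-3\xi_{L_i}+\xi_H$. Solving these relations, we find
\begin{equation}
\pi^2\xi_{e_i}=-q_i+\tfrac{52}{237}\,q\,,\qquad\pi^2\xi_u=-\tfrac{15}{237}\,q\,,\qquad\pi^2\xi_d=\tfrac{57}{237}\,q\,,
\end{equation}
and therefore
\begin{equation}\label{eq:ab}
a_i=-\frac{4q_i+c_aq}{5\pi^2}\,,\qquad b_i=\frac{q_i+c_bq}{5\pi^2}\,,\qquad c_a=-\frac{34}{237}\,,\quad c_b=\frac{134}{237}\,.
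\end{equation}

We now split $r=r_0+\delta r$ and $\bar r=\bar r_0+\delta\bar r$, where $r_0$ and $\bar r_0$ solve Eqs.~\eqref{eq:r} and \eqref{eq:rbar} for $a_i=b_i=0$ and vanish at $u=0$. In terms of $E(v)=\exp[-(\ii\Omega+W/2)v]$, evaluated at $v=yu$, they are
\begin{equation}\label{eq:r0}
r_0=1-EE^\dagger=\int_0^{yu}\!\D v\,E(v)WE^\dagger(v)\,,\qquad \bar r_0=1-E^\dagger E\,.
\end{equation}
The source term in Eq.~\eqref{eq:q} is consequently
\begin{equation}
S_i(u)=\int_0^\infty\!\D y\,y^3\E^{-y}\,\Tr W_i[E,E^\dagger]\,.
\end{equation}
It can be evaluated exactly. Define $\bm z=\bm w/2+\ii\bm\omega$ and $\lambda=\lambda_R+\ii\lambda_I$ with $\lambda^2=\bm z\cdot\bm z$. Up to an overall phase,
\begin{equation}
E(v)=\E^{-wv/4}\Big[\cosh\frac{\lambda v}2-\frac{\bm z\cdot\bm\sigma}{\lambda}\sinh\frac{\lambda v}2\Big]\,.
\end{equation}
Using $[\bm z\cdot\bm\sigma,\bm z^*\!\cdot\bm\sigma]=-2(\bm\omega\times\bm w)\cdot\bm\sigma$ and $2|\sinh(\lambda v/2)|^2=\cosh\lambda_Rv-\cos\lambda_Iv$, we obtain
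\begin{equation}\label{eq:S}
S_i(u)=-J_i\,g(u)\,,\qquad J_i=w_i\,\bm n_i\cdot(\bm\omega\times\bm w)\,,
\end{equation}
with the nonnegative function
\begin{equation}\label{eq:g}
g(u)=\int_0^\infty\!\D y\,y^3\,\E^{-y(1+wu/2)}\,\frac{\cosh(\lambda_Ryu)-\cos(\lambda_Iyu)}{|\lambda|^2}\,.
\end{equation}
The integral converges because $W\geq0$ implies $\|E\|\leq1$ in the operator norm, and hence $|\lambda_R|\leq w/2$.

Since $\sum_iJ_i=\bm w\cdot(\bm\omega\times\bm w)=0$, the total $\nu_R$ number has no source, as in Ref.~\cite{BHHMZ} and in line with the $CPT$ and unitarity constraints on freeze-in~\cite{Hook}. The individual flavor charges are sourced, however, and their unequal wash-out generates a nonzero $q$. With only two mediators, $\bm n_i$, $\bm\omega$, and $\bm w$ would be coplanar and every $J_i$ would vanish. This is why Eq.~\eqref{eq:L} contains three.

\section{Baryon asymmetry}
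\label{sec:baryon}

Separating the source and the leading wash-out term, Eq.~\eqref{eq:q} reads
\begin{equation}\label{eq:split}
\frac{\D q_i}{\D u}=-J_ig+12w_ia_i+R_i\,,\qquad
R_i=-\int_0^\infty\!\D y\,y^3\E^{-y}\,\Tr W_i\big[b_i(r_0+\bar r_0)+\delta r-\delta\bar r\big]\,.
\end{equation}
Let $P(u)=\int_0^ug$ and define the correction $\delta q_i$ by $q_i=-J_iP+\delta q_i$. Summing Eq.~\eqref{eq:split} over $i$ and inserting Eq.~\eqref{eq:ab} gives the identity
\begin{equation}\label{eq:identity}
q(1)=\frac{48}{5\pi^2}\,\mathcal I\,\Psi+\int_0^1\!\D u\,\Big[\sum_iR_i-\frac{48}{5\pi^2}\sum_iw_i\,\delta q_i-\frac{12c_a}{5\pi^2}\,w\,q\Big]\,,
\end{equation}
where $\mathcal I=\sum_iw_iJ_i$ and $\Psi=\int_0^1P=\int_0^1\D u\,(1-u)g(u)$. Expanding the triple products in $\mathcal I$ yields
\begin{equation}\label{eq:I}
\mathcal I=\mathcal D\,\big[\kappa_3w_1w_2(w_1-w_2)+\kappa_1w_2w_3(w_2-w_3)+\kappa_2w_3w_1(w_3-w_1)\big]\,.
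\end{equation}
The integrals in $\Psi$ are all of the form
\begin{equation}
h(x)=\int_0^1\!\D u\,(1-u)\int_0^\infty\!\D y\,y^3\E^{-y(1+xu)}=\frac{3+2x}{(1+x)^2}\,,
\end{equation}
so that
\begin{equation}\label{eq:Psi}
\Psi=\frac{h(w/2+\lambda_R)+h(w/2-\lambda_R)-2\,\mathrm{Re}\,h(w/2+\ii\lambda_I)}{2|\lambda|^2}
\;\xrightarrow{\;w\to0\;}\;\Psi_0(\omega)=\frac{5+3\omega^2}{(1+\omega^2)^2}\,,
\end{equation}
with $\omega=|\bm\omega|$.

We next bound the integral in Eq.~\eqref{eq:identity}. We assume only $w\leq0.03$ and $|c_a|,|c_b|\leq1$, leaving the oscillation frequency arbitrary. Introduce
\begin{equation}
J=\max_i|J_i|\,,\qquad m(u)=\max_i\,\sup_{u'\leq u}|q_i(u')|\,,\qquad N(u)=\int_0^um\,.
\end{equation}
As $m$ is nondecreasing, $N\leq um$ and $\int_0^1N\leq N(1)/2$. From Eq.~\eqref{eq:r0}, the norms of $r_0$ and $\bar r_0$ are at most $\min(1,wyu)$. The first-order part of Eq.~\eqref{eq:r} is solved by
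\begin{equation}
\delta r(u)=y\int_0^u\!\D u'\,E\,\sum_j\Big[a_jW_j-\tfrac12b_j\{W_j,r_0\}\Big]_{u'}E^\dagger\,,
\end{equation}
where $E=E\big(y(u-u')\big)$, and analogously for $\delta\bar r$. Suppose that $|a_j|\leq Am$ and $|b_j|\leq Bm$ at all times, for some constants $A$ and $B$. Then $\|\delta r\|,\|\delta\bar r\|\leq yw(A+B)N$. Using $|\Tr W_iZ|\leq w_i\|Z\|$ for any matrix $Z$, together with $\int\D y\,y^4\E^{-y}=24$, we find
\begin{align}
|R_i|&\leq48\,w\,w_i\,\big[Bum+(A+B)N\big]\,,\label{eq:Rbound}\\
|\delta q_i|&\leq Cw_iN\,,\qquad |q|=\Big|\sum_i\delta q_i\Big|\leq CwN\,,\qquad C=12A+48w(A+2B)\,.\label{eq:dqbound}
\end{align}

The trivial inequality $|q|\leq3m$ allows $A=7/(5\pi^2)$ and $B=4/(5\pi^2)$, for which $C\leq2.14$. Equation~\eqref{eq:dqbound} then shows that in fact $|q|\leq0.065\,m$. We may therefore take $A=0.0824$ and $B=0.0216$, for which $C\leq1.17$. With these constants, the integral in Eq.~\eqref{eq:identity} is at most
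\begin{equation}
\Big[48B+24(A+B)+\frac{60}{5\pi^2}\,\frac C2\Big]w^2N(1)\leq4.25\,w^2N(1)
\end{equation}
in magnitude. Finally, $g\geq0$ makes $P$ nondecreasing, so $m\leq JP+CwN$. Integrating this over $u$ gives $N(1)\leq J\Psi/(1-Cw/2)\leq1.018\,J\Psi$. The remainder is thus smaller than $4.33\,w^2J\Psi$, and hence than $4.5\,w^2J\Psi\times48/(5\pi^2)$.

Dividing by the entropy density, $Y_{\Delta(B-L_\text{SM})}=45q/(4\pi^4g_*)$, and using Eq.~\eqref{eq:sph}, we arrive at our main result,
\begin{equation}\label{eq:main}
Y_{\Delta B}=\frac{3024}{79\pi^6g_*}\,\Psi\,\big(\mathcal I+\delta\big)\simeq3.73\times10^{-4}\,\Psi\,\big(\mathcal I+\delta\big)\,,\qquad|\delta|\leq4.5\,w^2J\,.
\end{equation}
The reheating temperature and the mediator masses enter only through the $\kappa_i$. Any change in them can be compensated by rescaling the $G_i$.

Two extensions are immediate. First, if all three $\nu_R$ couple, $\sum_iS_i$ still vanishes, because $\sum_i\Tr W_i[E,E^\dagger]=-\partial_v\Tr[E,E^\dagger]=0$. Expanding Eq.~\eqref{eq:r0} to first order in $W$ in the eigenbasis of $\Omega$, with eigenvalue differences $\omega_{\alpha\beta}=\Omega_\alpha-\Omega_\beta$, leads to the replacement
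\begin{equation}
\mathcal I\,\Psi\to4\sum_iw_i\sum_{\alpha<\beta}\mathrm{Im}\big[(W_i)_{\beta\alpha}W_{\alpha\beta}\big]\,\omega_{\alpha\beta}\Psi_0(\omega_{\alpha\beta})+\mathcal O(w^4)\,.
\end{equation}
Second, for $K_3=0$ the leading term of Eq.~\eqref{eq:main} remains valid as long as the muon and tau Yukawa interactions are fast, that is, for $\TR\lesssim10^8\GeV$~\cite{Nardi}. The equilibrium conditions are then symmetric under $\mu\leftrightarrow\tau$ and imply $\pi^2(\xi_{e_1}-\xi_{e_2})=q_2-q_1$. The other spectator processes affect only the response to $q$, and hence only the constant in the bound on $\delta$.

As an explicit example, take equal masses $M_i=M$ and
\begin{equation}\label{eq:bench}
(K_1,K_2,K_3)=(1,\tfrac12,0)\,,\qquad G_1=\frac G{\sqrt2}(1,1)\,,\qquad G_2=\frac G{\sqrt2}(1,-\ii)\,,\qquad G_3=G\,(1,0)\,.
\end{equation}
The $\bm n_i$ are then the three coordinate axes, $\mathcal D=1$, and $\kappa_i=\kappa$. For $\kappa=0.3$, we have $w_1=4w_2=0.0105$, $\omega^2=0.27$, $\mathcal I=6.52\times10^{-8}$, and $\Psi=3.53$. Since $J=\mathcal I/(w_1-w_2)$, the bound in Eq.~\eqref{eq:main} is $|\delta|/\mathcal I\leq7.5\,w<0.1$, and
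\begin{equation}\label{eq:number}
Y_{\Delta B}=(8.6\pm0.9)\times10^{-11}\,.
\end{equation}
The same formulas give $Y_{\Delta B}<7.5\times10^{-11}$ at $\kappa=0.28$ and $Y_{\Delta B}>9.5\times10^{-11}$ at $\kappa=0.32$. By continuity, the solution of the kinetic equations takes the observed value in between. There is also room to spare: $\kappa=0.68$ yields $1.0\times10^{-9}$ to within $23\%$. Table~\ref{tab} translates $\kappa=0.3$ into Lagrangian parameters.

\begin{table}[t]
\caption{\label{tab}Parameters giving $\kappa=0.3$, and hence the central value in Eq.~\eqref{eq:number}, for the couplings of Eq.~\eqref{eq:bench} and $M=100\,\TR$. The quoted error bound applies to the first three columns.}
\begin{ruledtabular}
\begin{tabular}{lcccc}
$\TR$ [GeV] & $200$ & $10^3$ & $10^4$ & $10^7$\\
$M$ [GeV] & $2\times10^4$ & $10^5$ & $10^6$ & $10^9$\\
$G$ & $1.2\times10^{-4}$ & $2.3\times10^{-4}$ & $7.4\times10^{-4}$ & $2.3\times10^{-2}$
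\end{tabular}
\end{ruledtabular}
\end{table}

The error in Eq.~\eqref{eq:number} refers to the solution of the leading-order kinetic equations. Corrections to the equations themselves we can only estimate. They deserve attention because $|q/q_1|\simeq2\times10^{-3}$ in our example, so even a small violation of $\sum_iS_i=0$ could matter. Most corrections cause no such violation. Suppose that the corrected potential and total rate remain real linear combinations of $1$, $\Omega$, and $W$, with any dependence on time and momentum. Two Hermitian $2\times2$ matrices can be made real simultaneously, and in that basis $\bar r_0=r_0^*$, so the total source still vanishes. For equal masses, this covers quantum statistics, gauge corrections, the $\mathcal O(K^2)$ correction to $V$, and a modified expansion history. It also covers the electroweak crossover, which is relevant to the first column of Table~\ref{tab} and which we have otherwise ignored. We expect these effects to rescale the result by at most a factor of order one, which a modest change in $G$ absorbs.

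Two effects fall outside this argument. The first is the momentum dependence of the propagators, which multiplies $\Gamma_i$ by $1+36pT/(5M_i^2)$, a $0.4\%$ change for $p\simeq5T$ and $M=100\,T$. For $M_1=M_2$, only the part carrying a further loop factor $|K_i|^2\ln(M^2/s)/(16\pi^2)$ distinguishes the channels, and we estimate its effect on $q$ at a few percent. For a mass splitting of order one, it adds a direct source similar to the two-scalar contribution of Ref.~\cite{ST}. This source can be comparable to the wash-in term, and we have not computed it. The second effect is the $CP$-odd potential $-\sum_iG_i^\dagger G_i\,\xi_dT^3/(4M_i^2)$, along with a box contribution in which $\xi_d$ is replaced by roughly $|K_i|^2\xi_{e_i}/(32\pi^2)$. In our example, these generate phases $\phi\sim10^{-5}$ and change $q$ by an amount of order $w^2\phi$, about one percent.

The parameters of Table~\ref{tab} are phenomenologically safe. The leptoquarks are at least as heavy as $20\,$TeV, and all charged-lepton flavor violation is suppressed by $G^2$ and a loop factor. The radiative neutrino mass of Eq.~\eqref{eq:mnu} stays below about $10^{-5}\,$eV. From Eq.~\eqref{eq:r0}, the final $\nu_R$ energy density is at most $4w\,\TR^3/(\TR^3-\TS^3)$ times that of one thermalized flavor. The latter contributes $\Delta N_\text{eff}=0.047$~\cite{BHHMZ}, so our example predicts $\Delta N_\text{eff}\lesssim4\times10^{-3}$, far below current limits~\cite{Planck}.

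\section{Conclusion}
\label{sec:conclusion}

If neutrinos are Dirac particles, the baryon asymmetry can originate in scatterings that populate the $\nu_R$, without any heavy particle ever being produced. We have shown that this does not require a very hot universe. Once the $\nu_R$ carry flavor, the mediators that produce them also make them oscillate, at a frequency of the same order in $T/M$ as the production rate. The oscillations replace the loop asymmetries of Ref.~\cite{BHHMZ}, and flavor-dependent wash-in converts the resulting lepton-flavor asymmetries into baryons.

Equation~\eqref{eq:main} gives the outcome in closed form, to all orders in the oscillation phase and with an explicit bound on the remainder. It reproduces the observed asymmetry at $\TR=200\GeV$, eleven orders of magnitude below the previously established range. This is within a factor of about $1.5$ of the sphaleron freeze-out temperature, below which a baryon-number-conserving model cannot succeed. One of the three types of Yukawa couplings is no longer needed, and its removal eliminates the tuning of neutrino masses. The price is a third mediator and an approximate lepton-flavor symmetry of the charged-lepton couplings. A finite reheating phase, the range $10^8\GeV\lesssim\TR\lesssim3\times10^{13}\GeV$, and the other mediator representations of Ref.~\cite{HHT} remain to be studied.

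\end{document}
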